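\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=2.3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\m}{\mathsf m}
\newcommand{\D}{\mathcal D}
\newcommand{\Sm}{\mathscr S}
\newcommand{\B}{\mathcal B}
\newcommand{\M}{\mathcal M}

\title[Extremals of sub-Riemannian Borell-Brascamp-Lieb inequalities]{Extremals of Borell-Brascamp-Lieb inequalities on sub-Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the equality case of the sharp Borell-Brascamp-Lieb inequality on ideal sub-Riemannian manifolds of constant rank, for arbitrary integrable functions and every exponent $p\geq-\frac1n$. Equality forces the underlying mass transportation to be smooth and, if $p>-\frac1n$, to preserve the horizontal distribution. The proof rests on a third order identity along transport rays. We deduce that the inequality has no extremals on any non-abelian ideal Carnot group. In particular, the sharp Pr\'ekopa-Leindler and geodesic Brunn-Minkowski inequalities on Heisenberg groups are always strict. On real-analytic fat structures, equality with $p\neq0$ requires the two marginal functions to have the same integral. Extremals do exist on the universal cover of the group of motions of the plane.
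\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}
Fix $s\in(0,1)$. For $a,b>0$ put $\M_s^p(a,b)=((1-s)a^p+sb^p)^{1/p}$, extended by continuity to $p\in\{0,\pm\infty\}$, and put $\M_s^p(a,b)=0$ if $ab=0$. Borell \cite{Borell} and Brascamp and Lieb \cite{BL} showed that, for $p\geq-\frac1n$, any nonnegative integrable functions on $\R^n$ with $h((1-s)x+sy)\geq\M_s^p(f(x),g(y))$ for all $x,y$ satisfy
\begin{equation}\label{BBL}
\int h\geq\M_s^q\left(\int f,\int g\right),\qquad q=\frac p{1+np}.
\end{equation}
The case $p=0$ is the Pr\'ekopa-Leindler inequality, and $p=+\infty$ contains the Brunn-Minkowski inequality. Dubuc \cite{Dubuc} found the extremals of \eqref{BBL}: they are homothetic copies of a single $p$-concave function. For the corresponding stability theorem, see Figalli, van Hintum and Tiba \cite{FHT}.

Cordero-Erausquin, McCann and Schmuckenschl\"ager \cite{CMS} carried \eqref{BBL} over to Riemannian manifolds, with geodesics in place of segments and with distortion coefficients in the hypothesis. Balogh and Krist\'aly \cite{BK} described the equality case in terms of the optimal transport map, and derived curvature rigidity from it under a lower Ricci bound. See also Farooqui \cite{Farooqui} and the references there.

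The sub-Riemannian theory is more recent. Mass transportation in this setting was developed by Ambrosio and Rigot \cite{AR} and by Figalli and Rifford \cite{FR}, among others. Juillet \cite{Juillet} proved that Heisenberg groups satisfy none of the curvature-dimension conditions $\mathsf{CD}(K,N)$. Nevertheless, Balogh, Krist\'aly and Sipos \cite{BKS} established \eqref{BBL} on these groups with suitable distortion coefficients. Barilari and Rizzi \cite{BR} then did so on all ideal sub-Riemannian manifolds.

To our knowledge, the {\it equality case} of these inequalities has not been determined, even on the first Heisenberg group. The transport proof gives necessary pointwise relations, as in \cite{BK}, but these do not tell whether any extremal exists. Our aim is to solve this problem. We show that an extremal produces a smooth solution of an overdetermined Hessian equation on an open set, and we compute an integrability condition for that equation. Because the sub-Riemannian Hamiltonian is degenerate, this condition turns out to be very restrictive.

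\subsection{Main results and their consequences}
Throughout, $M$ is a connected $n$-dimensional manifold with a smooth positive measure $\m$ and a bracket-generating distribution $\D$ of constant rank less than $n$, endowed with a metric. We assume that $M$ is {\it ideal}: the Carnot-Carath\'eodory distance $d$ is complete, and no nonconstant minimizing geodesic is abnormal.

Let $Z_t(x,y)$ be the set of points $\gamma(t)$, where $\gamma:[0,1]\to M$ is a minimizing geodesic from $x$ to $y$. Let $\Sm\subset M\times M$ be the open set of pairs $x\neq y$ that are joined by a unique minimizing geodesic and are not conjugate along it. On $\Sm$, the cost $c=d^2/2$ and the map $Z_s$ are smooth. The distortion coefficients are
$$\beta_t(x,y)=\limsup_{r\to0}\frac{\m(Z_t(x,B(y,r)))}{\m(B(y,r))},\qquad v_t(x,y)=t^{-n}\beta_t(x,y).$$

For $p\in[-\frac1n,+\infty]$, a {\it $p$-triple} consists of integrable Borel functions $f,g,h:M\to[0,\infty)$ with $F=\int f\,{\rm d}\m>0$ and $G=\int g\,{\rm d}\m>0$, such that
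\begin{equation}\label{hyp}
h(Z_s(x,y))\geq\M_s^p\left(\frac{f(x)}{v_{1-s}(y,x)},\frac{g(y)}{v_s(x,y)}\right)
\end{equation}
whenever $f(x)g(y)>0$ and either $(x,y)\in\Sm$ or $x=y$. We assume no continuity and no bound on the supports. With $K=\M_s^q(F,G)$, the sub-Riemannian Borell-Brascamp-Lieb inequality says that the {\it deficit}
$$\delta_s^p(f,g,h)=\frac1K\int h\,{\rm d}\m-1$$
is nonnegative. It is sharp on every $M$, see Remark \ref{rem-sharp}. A $p$-triple with zero deficit is called an {\it extremal}. We call a local diffeomorphism {\it contact} if its differential maps $\D$ onto $\D$.

\begin{theorem}\label{thm-main}{\bf (Structure of extremals)}
For a $p$-triple $(f,g,h)$ on $M$, the following are equivalent$:$
\begin{itemize}
\item[(a)] $\delta_s^p(f,g,h)=0;$
\item[(b)] there are an open set $\mathcal O\subset M$, smooth open embeddings $X,Y:\mathcal O\to M$ and a smooth function $\tau:\mathcal O\to(0,1)$ such that
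\begin{itemize}
\item[(i)] $(X(z),Y(z))\in\Sm$ and $Z_s(X(z),Y(z))=z$ on $\mathcal O$, and $f,g,h$ vanish a.e. outside $X(\mathcal O)$, $Y(\mathcal O)$, $\mathcal O$, respectively$;$
\item[(ii)] $d_xZ_s\circ dX=(1-\tau)\,{\rm Id}$ and $d_yZ_s\circ dY=\tau\,{\rm Id}$ on $\mathcal O;$
\item[(iii)] a.e. on $\mathcal O$,
$$\frac hK=\left(\frac{1-\tau}{1-s}\right)^n\frac{f(X)}{F\,v_{1-s}(Y,X)}=\left(\frac\tau s\right)^n\frac{g(Y)}{G\,v_s(X,Y)}.$$
\end{itemize}
\end{itemize}
In this case $X,Y,\tau$ can be chosen so that the graph of $Y\circ X^{-1}$ is $c$-cyclically monotone and the following hold. If $p=-\frac1n$, then $F=G$. If $p>-\frac1n$, then $X$ and $Y$ are contact maps and
\begin{equation}\label{tau}
\tau\equiv\frac{sG^q}{(1-s)F^q+sG^q}.
\end{equation}
\end{theorem}

The new information in Theorem \ref{thm-main} is the regularity of the transport and its compatibility with $\D$. The identity behind the latter has the following consequences.

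\medskip
$\bullet$ {\it No extremals on Carnot groups.} On every non-abelian ideal Carnot group, $\delta_s^p(f,g,h)>0$ for all $s$, all $p\geq-\frac1n$ and all $p$-triples; see Theorem \ref{thm-carnot}. This settles the equality problem for the weighted Borell-Brascamp-Lieb inequality of \cite{BKS}. The sharp geodesic Brunn-Minkowski inequality is strict as well; see Corollary \ref{cor-BM}.

\medskip
$\bullet$ {\it Rigidity of the masses.} In $\R^n$, homotheties give extremals with any ratio $G/F$. On a real-analytic fat structure, for instance an analytic contact manifold, an extremal with $p\neq0$ must have $F=G$; see Theorem \ref{thm-mass}.

\medskip
$\bullet$ {\it Existence of extremals.} The absence of extremals is not a general feature of sub-Riemannian geometry, nor even of left-invariant contact structures. On the universal cover of the group of motions of the plane they exist for every $p<+\infty$ and every rational $s$; see Theorem \ref{thm-example}.

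\subsection{Organization of the paper}
Section \ref{sec-main} contains the third order identity and the proof of Theorem \ref{thm-main}. Carnot groups are treated in \S\ref{sec-carnot}, and the other two consequences in \S\ref{sec-fat}. A lemma on Jacobi fields is proved in \S\ref{sec-app}.

\section{A third order identity along transport rays: proof of the main result}\label{sec-main}

Let $H(\lambda)=\frac12\|\lambda|_{\D}\|^2$ be the Hamiltonian on $T^*M$. We write $\vec H$ for its Hamiltonian vector field, $\Phi_t$ for the flow of $\vec H$, and $E$ for the generator of the dilations of the fibers. In canonical coordinates $\lambda=(z,\xi)$, the matrix $P=H_{\xi\xi}$ is nonnegative. Its kernel is the annihilator $\D_z^\perp$, its range is $\D_z$, and $|P\alpha|^2=\alpha\cdot P\alpha$. For a symmetric matrix $S$ put
$$\mathcal R(S)=H_{zz}+H_{z\xi}S+SH_{\xi z}+SPS.$$

Let $H(\lambda)>0$, and let $\gamma(t)$ be the projection of $\Phi_t(\lambda)$, so that $\gamma(0)=z$. A {\it Jacobi field} $J$ along $\gamma$ is the base component of a solution $(J,\delta\xi)$ of the linearized Hamiltonian system. At a zero of $J$, the derivative $J'=P\delta\xi$ is a well-defined horizontal vector. Suppose that $t\neq0$ and $\gamma(t)$ is not conjugate to $z$. The solutions with $J(t)=0$ are then exactly those with initial data $(v,S(t,\lambda)v)$, $v\in T_zM$, where the symmetric matrix $S(t,\lambda)$ depends smoothly on $(t,\lambda)$. This is the Jacobi curve of $\lambda$, see Agrachev and Zelenko \cite{AZ}. We need four standard properties of it, which are checked in the Appendix.

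\begin{lemma}\label{lem-S}{\bf (Derivatives of the Jacobi curve)}
Wherever $S=S(t,\lambda)$ is defined,
\begin{itemize}
\item[(i)] $\vec HS=\partial_tS-\mathcal R(S);$
\item[(ii)] $ES=S+t\,\partial_tS;$
\item[(iii)] $SH_\xi+H_z=-\xi/t;$
\item[(iv)] $\partial_tS(v,v)=|J'(t)|^2$, where $J$ is the Jacobi field with $J(0)=v$ and $J(t)=0$.
\end{itemize}
\end{lemma}

From now on a geodesic from $x$ to $y$ is parametrized on $[-s,1-s]$, so that its $s$-intermediate point is $z=\gamma(0)$. Put
$$S_0=S(-s,\lambda),\quad S_1=S(1-s,\lambda),\quad Q_0=\partial_tS(-s,\lambda),\quad Q_1=\partial_tS(1-s,\lambda),$$
and define two quadratic forms on $T_zM$, independent of the coordinates, by
\begin{equation}\label{B}
N=S_0-S_1,\qquad \B=\frac{Q_0}{1-s}+\frac{Q_1}s-NPN.
\end{equation}
If $J_0,J_1$ are the Jacobi fields with $J_0(0)=J_1(0)=v$, $J_0(-s)=0$ and $J_1(1-s)=0$, then
\begin{equation}\label{BJ}
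\B(v,v)=\frac{|J_0'(-s)|^2}{1-s}+\frac{|J_1'(1-s)|^2}s-|(J_0-J_1)'(0)|^2.
\end{equation}
Lemma \ref{lem-S}(iii) gives
\begin{equation}\label{Nspeed}
s(1-s)\,N\gamma'(0)=\lambda.
\end{equation}
We call $\lambda$ {\it admissible} if $S(t,\lambda)$ is defined for all $t\in[-s,1-s]\setminus\{0\}$ and $N>0$.

\begin{lemma}\label{lem-hor}{\bf (Horizontality)}
Let $\lambda$ be admissible, and suppose that $\B=\chi N$ on $\ker\lambda$ for some $\chi\in\R$. Then $\chi\geq0$. If $\chi=0$, then for every $\alpha\in\D_z^\perp$ there are $\alpha_0\in\D^\perp_{\gamma(-s)}$ and $\alpha_1\in\D^\perp_{\gamma(1-s)}$ such that
\begin{equation}\label{hor}
\alpha(J(0))=\alpha_0(J(-s))+\alpha_1(J(1-s))\quad\text{for every Jacobi field }J.
\end{equation}
In particular, when $\chi=0$, a Jacobi field that is horizontal at both ends is horizontal at $z$.
\end{lemma}

{\it Proof.} Let $0\neq\alpha\in\D_z^\perp$ and $v=N^{-1}\alpha$. By \eqref{Nspeed}, $\lambda(v)=s(1-s)\alpha(\gamma'(0))=0$. Since $PNv=0$, the last term in \eqref{BJ} vanishes. Hence $\chi N(v,v)=\B(v,v)\geq0$.

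If $\chi=0$, then $J_0'(-s)=0$ and $J_1'(1-s)=0$. So the momentum components of these two solutions at their zeros annihilate $\D$. The difference of the two solutions equals $(0,\alpha)$ at time $0$. Take its symplectic product with an arbitrary solution. Since such products are constant in time, we obtain \eqref{hor}. \hfill$\square$

\medskip
We shall use the following known facts; see \cite{ABB,BR,FR}.
\begin{itemize}
\item[(F1)] Every nonconstant minimizing geodesic has a unique normal lift. Two distinct points on it, at least one of them interior, form a pair in $\Sm$. If $(x,z)\in\Sm$, then $d_zc(x,z)$ is the final covector of the lift parametrized on $[0,1]$, and the mixed Hessian $c_{zx}$ is invertible.
\item[(F2)] Let $\rho_0\m$ and $\rho_1\m$ be compactly supported probability measures. Their optimal plan is unique and is induced by a map. Almost every pair of the plan lies in $\Sm$ or on the diagonal. The image of the plan under $Z_s$ has a density $\rho_s$, and for almost every pair (\cite[Theorem 4]{BR})
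\begin{equation}\label{interp}
\rho_s(Z_s(x,y))^{-\frac1n}\geq\left(\frac{\beta_{1-s}(y,x)}{\rho_0(x)}\right)^{\frac1n}+\left(\frac{\beta_s(x,y)}{\rho_1(y)}\right)^{\frac1n}.
\end{equation}
\item[(F3)] $v_t(x,x)<1$ for $0<t<1$. Indeed, $Z_t(x,B(x,r))\subset B(x,tr)$, and as $r\to0$ the measure $\m(B(x,r))$ is asymptotic to a positive multiple of $r^{\mathcal Q(x)}$, where the homogeneous dimension $\mathcal Q(x)$ exceeds $n$.
\end{itemize}

Let $(x,y)\in\Sm$, and let $\lambda$ be the covector of the minimizing geodesic at $z=Z_s(x,y)$. By (F1), $S_0$ and $S_1$ are the Hessians at $z$ of $c(x,\cdot)/s$ and $-c(\cdot,y)/(1-s)$. The point $z$ minimizes $c(x,\cdot)/s+c(\cdot,y)/(1-s)$, so $N\geq0$. Differentiating the critical point equation gives
\begin{equation}\label{dZ}
N\,d_xZ_s=-\frac{c_{zx}}s,\qquad N\,d_yZ_s=-\frac{c_{zy}}{1-s}.
\end{equation}
Thus $\lambda$ is admissible, and $d_xZ_s$ and $d_yZ_s$ are invertible. Their Jacobians with respect to $\m$ are $\beta_{1-s}(y,x)$ and $\beta_s(x,y)$.

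\begin{proposition}\label{prop-id}{\bf (Third order identity)}
Let $u\in C^{1,1}_{\rm loc}(O)$, where $O$ is a coordinate neighborhood. Suppose that $du(z)$ is admissible for every $z\in O$, and that
\begin{equation}\label{hess}
D^2u=\tau S_0+(1-\tau)S_1\quad\text{a.e. on }O,
\end{equation}
where $\tau:O\to[0,1]$ is measurable and $S_0,S_1$ are evaluated at $du$. Then $u$ is smooth, and $\tau$ has a smooth representative. Put
$$\kappa=\frac\tau s-\frac{1-\tau}{1-s}=\frac{\tau-s}{s(1-s)}.$$
Along the rays of $u$, that is, the integral curves of $z\mapsto H_\xi(z,du(z))$, the covector $\lambda=du$ satisfies
\begin{equation}\label{ray}
\dot\lambda=\vec H+\kappa E,\qquad\tau(1-\tau)\,\B=-\dot\tau\,N\ \text{ on }\ker\lambda.
\end{equation}
\end{proposition}

{\it Proof.} Write $U=D^2u=S_1+\tau N$. The matrices $S_1$, $N$ and $N^{-1}=(N^{jl})$ are locally Lipschitz in $z$. Test the distributional identity $\partial_iU_{jl}=\partial_jU_{il}$ against $\phi N^{jl}$, with $\phi\in C_c^\infty(O)$, and sum over $j$ and $l$. We get
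$$(n-1)\,\partial_i\tau=\sum_{j,l}N^{jl}\big[\partial_j(S_1)_{il}-\partial_i(S_1)_{jl}+\tau(\partial_jN_{il}-\partial_iN_{jl})\big].$$
The right hand side is locally bounded, so $\tau$ is locally Lipschitz. By the chain rule and \eqref{hess}, that side is a smooth function of $(z,du,\tau)$. So all first derivatives of $(du,\tau)$ are smooth functions of $(z,du,\tau)$, and smoothness follows by induction.

By Lemma \ref{lem-S}(iii) and \eqref{hess},
\begin{equation}\label{first}
UH_\xi+H_z=\kappa\,\xi,\qquad\xi=du(z).
\end{equation}
Along a ray we therefore have $\dot\xi=UH_\xi=-H_z+\kappa\xi$, which is the first part of \eqref{ray}. Differentiating \eqref{first} in $z$ and using the symmetry of $D^3u$, we find
\begin{equation}\label{Udot1}
\dot U+\mathcal R(U)=\kappa U+\xi\otimes d\kappa.
\end{equation}

We now compute $\dot U$ from \eqref{hess}. For fixed $t$, Lemma \ref{lem-S}(i)--(ii) shows that the derivative of $S(t,\lambda)$ along the ray is $-\mathcal R(S)+\kappa S+(1+\kappa t)\partial_tS$. Moreover,
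$$1-\kappa s=\frac{1-\tau}{1-s},\qquad1+\kappa(1-s)=\frac\tau s,$$
$$\tau\mathcal R(S_0)+(1-\tau)\mathcal R(S_1)=\mathcal R(U)+\tau(1-\tau)NPN.$$
It follows that
\begin{equation}\label{Udot2}
\dot U+\mathcal R(U)=\kappa U+\dot\tau N+\tau(1-\tau)\B.
\end{equation}
Comparing \eqref{Udot1} and \eqref{Udot2} on $\ker\lambda$ gives the second part of \eqref{ray}. \hfill$\square$

\medskip
Since $H$ is quadratic on the fibers, the first equation in \eqref{ray} is solved by
\begin{equation}\label{raysol}
\lambda=r\,\Phi_\sigma(\lambda_0),\qquad\dot\sigma=r,\quad\dot r=\kappa r,\qquad(\sigma,r)(0)=(0,1).
\end{equation}

\medskip
{\it Proof of Theorem \ref{thm-main}.} (b)$\Rightarrow$(a). By (ii), ${\rm Jac}X=(1-\tau)^n/\beta_{1-s}(Y,X)$. So (iii) reads $h/K=f(X)\,{\rm Jac}X/F$. Integrating over $\mathcal O$ and using (i), we get $\int h\,{\rm d}\m=K$.

(a)$\Rightarrow$(b). We proceed in four steps.

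\smallskip
\textbf{\underline{Step 1}:} {\it pointwise equalities.} We extract these from the transport proof, as is done in \cite{BK} for Riemannian manifolds. Let $\rho_0=f/F$ and $\rho_1=g/G$. There is a coupling $\Pi$ of $\rho_0\m$ and $\rho_1\m$ whose support $\Gamma$ is $c$-cyclically monotone. As in McCann \cite{McCann}, it is obtained as a weak limit of optimal plans between finitely supported approximations, so no moment condition is needed.

Restrict $\Pi$ to an increasing sequence of compact sets exhausting $M\times M$. Each restriction is optimal between its marginals, so (F2) applies to it after normalization. The three densities of the restrictions increase to $\rho_0$, $\rho_1$ and the density $\rho_s$ of $(Z_s)_\#\Pi$. Hence $\Pi$ is induced by a map, it is concentrated on $\Sm$ and the diagonal, and \eqref{interp} holds $\Pi$-a.e.

Write $z=Z_s(x,y)$, $a=f(x)/v_{1-s}(y,x)$ and $b=g(y)/v_s(x,y)$. For $\Pi$-a.e. pair,
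\begin{equation}\label{chain}
h(z)\geq\M_s^p(a,b)\geq K\,\M_s^{-\frac1n}\left(\frac aF,\frac bG\right)\geq K\rho_s(z).
\end{equation}
The middle inequality is H\"older's. By \cite[Lemma 2.1]{BK}, it is an equality exactly when
\begin{equation}\label{holder}
\frac ab=\left(\frac FG\right)^{\frac1{1+np}}\ \text{ if }p>-\frac1n,\qquad F=G\ \text{ if }p=-\frac1n.
\end{equation}
Since $\int h\,{\rm d}\m=K$, we conclude that $h=K\rho_s$ a.e. on $M$ and that \eqref{chain} consists of equalities $\Pi$-a.e.

Next we rule out the diagonal. If $(z,z)\in\Gamma$ and $z\in Z_s(x,y)$ with $(x,y)\in\Gamma$, then monotonicity gives
$$c(x,y)\leq c(x,z)+c(z,y)=(s^2+(1-s)^2)\,c(x,y),$$
so $x=y=z$. Therefore $\rho_s\leq\min\{\rho_0,\rho_1\}$ a.e. on $\{z:(z,z)\in\Gamma\}$. By (F3), the last inequality in \eqref{chain} is strict at $\Pi$-a.e. diagonal pair. Thus $\Pi(\Sm)=1$.

\smallskip
\textbf{\underline{Step 2}:} {\it the transport rays fill an open set.} For $\Pi$-a.e. $(x_0,y_0)\in\Gamma\cap\Sm$ there is $\varepsilon>0$ such that, in charts, $x_0$ and $y_0$ are Lebesgue density points of $A=\{f>\varepsilon\}$ and $A'=\{g>\varepsilon\}$. Fix such a pair and put $z_0=Z_s(x_0,y_0)$.

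We argue as in the theorem of Steinhaus \cite{Steinhaus}. By \eqref{dZ}, the equation $Z_s(x,y)=z$ is solved locally by a smooth family of diffeomorphisms $y=R_z(x)$. For a small coordinate ball $V$ around $x_0$, the function
$$z\mapsto\m\big(V\cap A\cap R_z^{-1}(A')\big)$$
is continuous, and it is positive at $z_0$. By \eqref{hyp}, $h>0$ on a neighborhood $O$ of $z_0$. Hence $\rho_s>0$ a.e. on $O$.

Suppose that $(x_j,y_j)\in\Gamma$ have $s$-intermediate points in a bounded set, and put $\ell_j=d(x_j,y_j)$. Monotonicity against $(x_0,y_0)$ gives $\ell_j^2\leq(s\ell_j+C)^2+((1-s)\ell_j+C)^2$, so these pairs are bounded. As $\Gamma$ is closed, {\it every} $z\in O$ is thus an $s$-intermediate point of some pair in $\Gamma$.

If $z_0\in Z_s(x',y')$ with $(x',y')\in\Gamma$, then
$$c(x_0,y')+c(x',y_0)\leq\frac{c(x_0,z_0)+c(x',z_0)}s+\frac{c(z_0,y')+c(z_0,y_0)}{1-s}=c(x_0,y_0)+c(x',y').$$
Monotonicity forces equality, so $z_0\in Z_s(x_0,y')\cap Z_s(x',y_0)$. By (F1), $(x',y')=(x_0,y_0)$. By compactness we may therefore shrink $O$ so that the set $\Gamma_O$ of pairs in $\Gamma$ with an $s$-intermediate point in $O$ lies in a small compact neighborhood of $(x_0,y_0)$ inside $\Sm$.

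By the Rockafellar-R\"uschendorf construction (see \cite[Chapter 5]{Villani}), there are real functions $\varphi,\psi$ on the two projections of $\Gamma_O$ with $\varphi(x)+\psi(y)\leq c(x,y)$, and with equality on $\Gamma_O$. For $(x,y)\in\Gamma_O$ and $z=Z_s(x,y)$ set
$$u(z)=\frac{c(x,z)}s-\varphi(x)=\psi(y)-\frac{c(z,y)}{1-s}.$$
The general inequality $c(x',y')\leq c(x',z')/s+c(z',y')/(1-s)$ shows that $u$ is well defined and that
\begin{equation}\label{touch}
\psi(y)-\frac{c(\cdot,y)}{1-s}\leq u\leq\frac{c(x,\cdot)}s-\varphi(x)\quad\text{on }O,
\end{equation}
with equalities at $z$. These supporting functions are bounded in $C^2(O)$, uniformly over $\Gamma_O$. So $u$ is both semiconcave and semiconvex, and hence $u\in C^{1,1}_{\rm loc}(O)$; see \cite[\S3.3]{CS}. By (F1), $du(z)$ is the covector at $z$ of the geodesic from $x$ to $y$. Consequently $(x,y)=(X(z),Y(z))$, where $X$ and $Y$ are the projections of $\Phi_{-s}(du)$ and $\Phi_{1-s}(du)$. Both maps are locally Lipschitz.

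\smallskip
\textbf{\underline{Step 3}:} {\it the Hessian equation.} Let $U=D^2u$, which exists a.e. By \eqref{touch}, $S_1\leq U\leq S_0$. Differentiate the identities $du=d_zc(X,z)/s=-d_zc(z,Y)/(1-s)$ and use \eqref{dZ}. This gives
\begin{equation}\label{dXdY}
d_xZ_s\circ dX=N^{-1}(S_0-U),\qquad d_yZ_s\circ dY=N^{-1}(U-S_1).
\end{equation}
The second endomorphism is diagonalizable, with eigenvalues $t_1,\dots,t_n\in[0,1]$. The first has the eigenvalues $1-t_i$.

For a Borel set $W\subset O$, the area formula gives
$$\int_W\rho_s\,{\rm d}\m\leq\int_{X(W)}\rho_0\,{\rm d}\m\leq\int_W\rho_0(X)\,{\rm Jac}X\,{\rm d}\m.$$
Hence $\rho_s\leq\rho_0(X)\,{\rm Jac}X$ a.e., and likewise $\rho_s\leq\rho_1(Y)\,{\rm Jac}Y$ a.e. Since \eqref{interp} is an equality a.e. on $O$, we may define $\tau\in(0,1)$ a.e. by
\begin{equation}\label{taudef}
(1-\tau)^n=\frac{\beta_{1-s}(Y,X)\rho_s}{\rho_0(X)},\qquad\tau^n=\frac{\beta_s(X,Y)\rho_s}{\rho_1(Y)}.
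\end{equation}
Taking determinants in \eqref{dXdY}, we obtain
$$\tau\leq\Big(\prod t_i\Big)^{\frac1n}\leq\frac1n\sum t_i,\qquad1-\tau\leq\Big(\prod(1-t_i)\Big)^{\frac1n}\leq1-\frac1n\sum t_i.$$
All four inequalities must be equalities, so $t_1=\dots=t_n=\tau$. This is \eqref{hess}. By Proposition \ref{prop-id}, $u$, $\tau$, $X$ and $Y$ are smooth. We remove from $O$ the relatively closed null set where $\tau\in\{0,1\}$. Then \eqref{dXdY} gives (ii) on $O$, and \eqref{taudef} gives (iii).

\smallskip
\textbf{\underline{Step 4}:} {\it conclusion.} Let $\mathcal O$ be the union of all the sets $O$ obtained in this way. The maps $X,Y$ are determined by $\Gamma$, so they agree on overlaps, and so does $\tau$ by (ii). The set $\mathcal O$ has full $\rho_s\m$-measure, which gives (i).

By (ii), $X$ is a local diffeomorphism. Suppose that $X(z)=X(z')$ with $z\neq z'$. Then $z,z'$ have neighborhoods with the same image under $X$ and disjoint images under $Y$. Since $\rho_s>0$ a.e. on both, $\Pi$ would not be induced by a map. So $X$ is injective, and by symmetry so is $Y$.

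For $p=-\frac1n$, the equality $F=G$ is in \eqref{holder}. Let $p>-\frac1n$. By \eqref{holder} and \eqref{taudef},
$$\frac\tau{1-\tau}=\frac s{1-s}\left(\frac{Ga}{Fb}\right)^{\frac1n}=\frac s{1-s}\left(\frac GF\right)^q,$$
which is \eqref{tau}. Thus $\dot\tau=0$ in \eqref{ray}, and Lemma \ref{lem-hor} applies with $\chi=0$. The Jacobi field with $J(-s)=w$ and $J(1-s)=0$ has $J(0)=d_xZ_s(w)$. So $d_xZ_s$ maps $\D$ into $\D$, and onto $\D$ because it is invertible. By (ii), $X$ is contact. The same argument applies to $Y$. \hfill$\square$

\begin{remark}\label{rem-sharp}\rm
The infimum of the deficit is always zero. To see this, let $p>-\frac1n$ and $F,G>0$, and define $\tau$ by \eqref{tau}. Fix $(x_0,y_0)\in\Sm$ and $z_0=Z_s(x_0,y_0)$. Work in charts, with $D$ the Euclidean unit ball. Let $f,g$ be constant on
$$x_0+\varepsilon(1-\tau)(d_xZ_s)^{-1}D\quad\text{and}\quad y_0+\varepsilon\tau(d_yZ_s)^{-1}D,$$
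zero elsewhere, and with integrals $F,G$. All intermediate points lie in $z_0+(\varepsilon+C\varepsilon^2)D$; call the measure of this set $V$. On the two supports, the arguments of the mean in \eqref{hyp} are $F^{1-nq}K^{nq}/V$ and $G^{1-nq}K^{nq}/V$, up to factors $1+o(1)$. Their $p$-mean is $(1+o(1))K/V$. So a constant $h$ on that set gives a deficit tending to $0$ with $\varepsilon$. For $F=G$ the same triples serve for $p=-\frac1n$.
\end{remark}

\section{Absence of extremals: Carnot groups}\label{sec-carnot}

A distribution is {\it fat} if $d\alpha|_{\D}$ is nondegenerate for every nowhere vanishing local section $\alpha$ of $\D^\perp$. Complete fat structures are ideal. Conversely, Rizzi \cite[Theorem 10]{Rizzi} proved that every ideal Carnot group is fat.

A non-abelian ideal Carnot group $\mathbb G$ therefore has a Lie algebra $V_1\oplus V_2$ of step two. For each nonzero $\theta\in V_2^*$, the skew-symmetric operator $A_\theta$ on $V_1$ defined by $\langle A_\theta w,w'\rangle=\theta([w,w'])$ is invertible. Heisenberg groups and all groups of Heisenberg type are examples.

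We use exponential coordinates, and a bar denotes the $V_1$-component. Tangent vectors and covectors are trivialized by left translations, so that $\D^\perp=V_2^*$. The geodesic with covector $(w_0,\theta)\in V_1\times V_2^*$ has the horizontal velocity $w(t)=e^{tA_\theta}w_0$, and $\theta$ is constant along it. At a zero of a Jacobi field we have $|J'|=|\bar J'|$. For $\zeta\in V_1\oplus V_2$, the translates $\exp(\varepsilon\zeta)\gamma$ produce the Jacobi field
\begin{equation}\label{right}
J^\zeta(t)=\zeta-[\bar\gamma(t),\bar\zeta].
\end{equation}

\begin{theorem}\label{thm-carnot}{\bf (Strict Borell-Brascamp-Lieb inequality; Carnot groups)}
Let $\mathbb G$ be a non-abelian ideal Carnot group of dimension $n$, let $s\in(0,1)$ and let $p\in[-\frac1n,+\infty]$. Then $\delta_s^p(f,g,h)>0$ for every $p$-triple on $\mathbb G$.
\end{theorem}

{\it Proof.} We begin with three claims on a nonconstant geodesic $\gamma$ with covector $\lambda=(w_0,\theta)$ and ends $x=\gamma(-s)$, $y=\gamma(1-s)$.

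\smallskip
{\it \underline{Claim 1}: If $\theta=0$, then $\lambda$ is admissible and $\B$ is not a multiple of $N$ on $\ker\lambda$.}

The whole line $\gamma$ is minimizing, so $\lambda$ is admissible by (F1). Fix $0\neq\theta'\in V_2^*$ and put $\zeta=A_{\theta'}w_0$, a nonzero vector orthogonal to $w_0$. Vary $\theta$ in the direction $\theta'$, and vary $w_0$ and $\bar\gamma(0)$ in the direction $\zeta$. This gives Jacobi fields for which $\bar J$ is $\zeta$ times an arbitrary quadratic polynomial. The $V_2$-component of $J$ has derivative $[\bar J,w_0]$ and an arbitrary initial value. Hence
$$J=\eta'\zeta+\eta\,[\zeta,w_0]$$
is a Jacobi field for every cubic polynomial $\eta$.

For $v=\zeta\in\ker\lambda$, the fields $J_0,J_1$ in \eqref{BJ} correspond to
$$\eta_0(t)=\frac{t(t+s)^2}{s^2},\qquad\eta_1(t)=\frac{t(t-1+s)^2}{(1-s)^2}.$$
Therefore
$$\frac{\B(v,v)}{|\zeta|^2}=\frac4{s^2(1-s)}+\frac4{s(1-s)^2}-\left(\frac4s+\frac4{1-s}\right)^2=-\frac{12}{s^2(1-s)^2}.$$
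By Lemma \ref{lem-hor}, a proportionality factor would be nonnegative. This proves the claim.

\smallskip
{\it \underline{Claim 2}: If $\theta\neq0$ and $\bar x=\bar y$, then some Jacobi field vanishes at both ends and has $J'(-s)\neq0$.}

We have $w(1-s)-w(-s)=A_\theta(\bar y-\bar x)=0$. Choose $\zeta$ with $J^\zeta(-s)=w(-s)$. By \eqref{right}, the Jacobi field $J=\gamma'-J^\zeta$ vanishes at both ends, and $\bar J'=A_\theta w\neq0$.

\smallskip
{\it \underline{Claim 3}: If $\theta\neq0$ and $S_0,S_1$ are defined, then $Nv\neq0$ for some $v\in\ker\lambda$.}

Dilate $\gamma$ about $x$ and reparametrize so as to keep its speed. The resulting Jacobi field vanishes at $t=-s$, and $\lambda(J(0))=0$ by the first variation formula. Moreover,
$$\bar J(1-s)=\bar y-\bar x-w(1-s).$$
This vector is nonzero, because $w$ is not constant and hence $|\bar y-\bar x|<|w_0|$. So $v=J(0)$ satisfies $S_0v\neq S_1v$.

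\smallskip
Now suppose that an extremal exists. Take a function $u$ from the proof of Theorem \ref{thm-main}, and one of its rays in the region where $0<\tau<1$. Let $\lambda_0=(w_0,\theta)$ be the covector at a point $z$ of this ray. By \eqref{ray} and Claim 1, $\theta\neq0$. There are two cases.

\smallskip
\textbf{\underline{Case 1}:} {\it $\kappa$ vanishes along the ray.} Then $\dot\tau=0$, so \eqref{hor} holds. We may assume that $z$ is the identity. Insert the fields \eqref{right} into \eqref{hor}, first with $\zeta\in V_2$ and then with $\zeta\in V_1$. We get
$$\alpha=\alpha_0+\alpha_1,\qquad\alpha_0([\bar x,\zeta])+\alpha_1([\bar y,\zeta])=0\quad(\zeta\in V_1).$$
The choices $\zeta=\bar y$ and $\zeta=\bar x$ show that both $\alpha_0$ and $\alpha_1$ annihilate $[\bar x,\bar y]$. Since $\alpha\in V_2^*$ is arbitrary, $x$ and $y$ commute.

Start from $x$ and run through the two pieces of the control $w$ in the opposite order: first $w|_{[0,1-s]}$, then $w|_{[-s,0]}$. The new curve has the same length as $\gamma$, and it ends at $xyx^{-1}=y$. Since $(x,y)\in\Sm$, the two curves coincide. Thus $w(t+s)=w(t)$ on one interval and $w(t+s-1)=w(t)$ on another. As $w$ is analytic, it has period $1$. Hence $A_\theta(\bar y-\bar x)=0$, that is, $\bar x=\bar y$. By Claim 2 the points $x$ and $y$ are conjugate, a contradiction.

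\smallskip
\textbf{\underline{Case 2}:} {\it $\kappa\neq0$ at some point of the ray.} Take this point as $z$. We continue the ray beyond the domain of $u$. For admissible $\lambda$, let $\chi(\lambda)$ be the mean eigenvalue of $\B$ relative to $N$ on $\ker\lambda$. By \eqref{ray} and \eqref{raysol}, the ray solves the real-analytic system
\begin{equation}\label{ode}
\dot\sigma=r,\qquad\dot r=\frac{\tau-s}{s(1-s)}\,r,\qquad\dot\tau=-\tau(1-\tau)\,\chi\big(r\Phi_\sigma(\lambda_0)\big).
\end{equation}
This system is defined on the open set where $r>0$ and $r\Phi_\sigma(\lambda_0)$ is admissible. Along the maximal solution we have $0<\tau<1$. By analyticity, $\B=\chi N$ on $\ker\lambda$ along all of it.

By Lemma \ref{lem-hor}, $\chi\geq0$, so $\kappa$ is nonincreasing. Follow the solution forward if $\kappa(0)<0$, and backward if $\kappa(0)>0$. In that direction $r(t)\leq e^{-|\kappa(0)t|}$, and $\sigma$, $r$, $\tau$ all have limits.

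Suppose that the solution exists for infinite time. Then $r\to0$. Left translations and group dilations preserve the proportionality of $\B$ and $N$. They transform $r\Phi_\sigma(\lambda_0)$ into the covector $(e^{\sigma A_\theta}w_0,r\theta)$ at the identity. This converges to the covector of a straight line, and the proportionality passes to the limit. This contradicts Claim 1.

So the solution ends in finite time. Since $\kappa$ is bounded, $r$ has a positive limit, and $\lambda$ converges to a covector $\lambda_*$ that is not admissible. By (F1), $S(t,\lambda)$ is defined for $0<|t|\leq\varepsilon$ up to the limit, if $\varepsilon$ is small. Before the limit, Lemma \ref{lem-S}(iv) and $N>0$ give
$$S(\varepsilon,\lambda)\leq S(t,\lambda)\leq S_1<S_0\leq S(t',\lambda)\leq S(-\varepsilon,\lambda)$$
for $\varepsilon\leq t\leq1-s$ and $-s\leq t'\leq-\varepsilon$. These matrices thus stay bounded, so $S(t,\lambda_*)$ is defined for all $t\in[-s,1-s]\setminus\{0\}$. It follows that at $\lambda_*$ the form $N$ is nonnegative and singular.

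By Claim 3, this form does not vanish identically on $\ker\lambda_*$. Hence $\chi$ stays bounded, and $\B$ is still a multiple of $N$ on $\ker\lambda_*$. By \eqref{Nspeed}, $\ker N\subset\ker\lambda_*$, so $\B=0$ on $\ker N$. Let $x,y$ now denote the ends of the geodesic of $\lambda_*$. By \eqref{BJ},
\begin{equation}\label{double}
J(-s)=0,\ J(1-s)=0\quad\Longrightarrow\quad J'(-s)=0,\ J'(1-s)=0.
\end{equation}

Since $N$ is singular, there is a nonzero Jacobi field that vanishes at both ends. By \eqref{double}, its momentum components $\alpha_0,\alpha_1$ at the ends lie in $V_2^*$, and $\alpha_0\neq0$. Constancy of the symplectic product gives $\alpha_0(J^\zeta(-s))=\alpha_1(J^\zeta(1-s))$ for all $\zeta$. By \eqref{right}, $\alpha_0=\alpha_1$ and $A_{\alpha_0}(\bar y-\bar x)=0$. Thus $\bar x=\bar y$, and Claim 2 contradicts \eqref{double}. \hfill$\square$

\medskip
Let $\m$ be a Haar measure on $\mathbb G$. The group satisfies the measure contraction property $\mathsf{MCP}(0,\mathcal N)$ for some $\mathcal N$; that is, $\m(Z_t(x,A))\geq t^{\mathcal N}\m(A)$ for all $x$, $t$ and Borel sets $A$, see \cite{BR}. For the Heisenberg group of dimension $n$, the best exponent is $\mathcal N=n+2$, see \cite{Juillet}. The non-strict form of the next inequality is due to \cite{BKS,BR}.

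\begin{corollary}\label{cor-BM}{\bf (Strict geodesic Brunn-Minkowski inequality)}
Let $\mathbb G$ be a non-abelian ideal Carnot group satisfying $\mathsf{MCP}(0,\mathcal N)$. For Borel sets $A,B\subset\mathbb G$ of finite positive measure and $s\in(0,1)$,
$$\m(Z_s(A,B))^{\frac1n}>(1-s)^{\frac{\mathcal N}n}\m(A)^{\frac1n}+s^{\frac{\mathcal N}n}\m(B)^{\frac1n}.$$
\end{corollary}

{\it Proof.} We may assume that $Z_s(A,B)$ has finite measure. Let $C$ be a Borel set of the same measure that contains it. Since $\beta_t\geq t^{\mathcal N}$ everywhere, the functions $f=(1-s)^{\mathcal N-n}\mathbf 1_A$, $g=s^{\mathcal N-n}\mathbf 1_B$ and $h=\mathbf 1_C$ form a $p$-triple with $p=+\infty$. Apply Theorem \ref{thm-carnot}. \hfill$\square$

\section{Rigidity and existence of extremals: fat structures}\label{sec-fat}

\subsection{Rigidity of the masses}
Suppose that $\tau$ is constant and different from $s$. Moving along a ray then rescales the three points $X(z)$, $z$, $Y(z)$ about a fixed point of the geodesic. In the analytic category we can follow this rescaling down to an infinitesimal scale.

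\begin{theorem}\label{thm-mass}{\bf (Rigidity of the masses; analytic case)}
Let the sub-Riemannian structure of $M$ be complete, real-analytic and fat. If $(f,g,h)$ is an extremal with $p\neq0$, then $\int f\,{\rm d}\m=\int g\,{\rm d}\m$.
\end{theorem}

{\it Proof.} For $p=-\frac1n$ this is part of Theorem \ref{thm-main}. Let $p>-\frac1n$ and suppose that $F\neq G$. By \eqref{tau}, $\kappa$ is a nonzero constant, so $r=1+\kappa\sigma$ in \eqref{raysol}. Let $\gamma:\R\to M$ be the geodesic of $\lambda_0$. Along the ray, the points $X(z)$, $z$, $Y(z)$ are the values of $\gamma$ at the times
$$t_i(r)=t_*+r(a_i-t_*),\qquad t_*=-\frac1\kappa,\qquad(a_1,a_2,a_3)=(-s,0,1-s).$$
Consider the linear map on the Jacobi fields along $\gamma$ given by
$$T_r:J\mapsto\big(J(t_i(r))\ {\rm mod}\ \D\big)_{i=1,2,3}\in\bigoplus_{i=1}^3(TM/\D)_{\gamma(t_i(r))}.$$
By \eqref{ray} and Lemma \ref{lem-hor}, $T_r$ is not onto for $r$ near $1$. It depends analytically on $r$, so it is not onto for any $r\in\R$.

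Let $\alpha_1,\dots,\alpha_k$ be a frame of $\D^\perp$ near $\gamma(t_*)$, and put $\eta(t)=(\alpha_j(J(t)))_j\in\R^k$. Since $J$ is a variation through horizontal curves, $\eta_j'=d\alpha_j(\gamma',J)$. By fatness, the map $w\mapsto(d\alpha_j(\gamma',w))_j$ sends $\D$ onto $\R^k$.

We can thus prescribe $\eta(t_*)$ by choosing $J(t_*)$. We can prescribe $\eta'(t_*)$, keeping $\eta(t_*)=0$, by choosing $J(t_*)\in\D$. Finally, we can prescribe $\eta''(t_*)$, keeping $\eta(t_*)=\eta'(t_*)=0$, by taking $J(t_*)=0$ and choosing $J'(t_*)\in\D$. So $J\mapsto(\eta,\eta',\eta'')(t_*)$ is onto $\R^{3k}$.

As $r\to0$, the divided differences of $\eta$ of orders $0,1,2$ at the nodes $t_i(r)$ converge to $(\eta,\eta',\frac12\eta'')(t_*)$. Hence $T_r$ is onto for small $r\neq0$, a contradiction. \hfill$\square$

\subsection{Extremals on the group of motions of the plane}
On $\R^3=\R\times\R^2$, with coordinates $(\vartheta,\omega)$ and Lebesgue measure, take the orthonormal horizontal frame
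$$\partial_\vartheta,\qquad\nu(\vartheta)\cdot\partial_\omega,\qquad\text{where }\nu(\vartheta)=(\cos\vartheta,\sin\vartheta).$$
This is a left-invariant analytic contact structure on the universal cover $\widetilde{SE}(2)$ of the group of motions of the plane. It is complete and fat. Along the lines $\omega={\rm const}$, the horizontal plane can turn any number of times without loss of minimality. This makes \eqref{hor} possible.

\begin{theorem}\label{thm-example}{\bf (Existence of extremals)}
For every rational $s\in(0,1)$ and every $p\in[-\frac13,+\infty)$, there is an extremal on $\widetilde{SE}(2)$ consisting of continuous, compactly supported functions.
\end{theorem}

{\it Proof.} Let $e=(1,0,0)$, $x=(\vartheta_0,\omega_0)$ and $L\neq0$. The length of a horizontal curve is at least the total variation of $\vartheta$, with equality only if $\omega$ is constant. So the segment from $x$ to $x+Le$ is the unique minimizer between these points. Parametrize it on $[0,1]$.

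The Hamiltonian is $\frac12(\xi_\vartheta^2+(\xi_\omega\cdot\nu)^2)$, and $\xi_\omega=0$ along the segment. The Jacobi fields that vanish at $x$ are therefore
$$J(t)=\big(t\,\delta\xi_\vartheta,\ W(t)\,\delta\xi_\omega\big),\qquad W(t)=\int_0^t(\nu\otimes\nu)(\vartheta_0+L\varrho)\,{\rm d}\varrho.$$
We have $\det W(t)=(t^2L^2-\sin^2(tL))/(4L^2)>0$, and $W(t)=\frac t2\,{\rm Id}$ if $tL\in\pi\mathbb Z$. Hence $(x,x+Le)\in\Sm$, and at this pair
\begin{equation}\label{se2}
d_yZ_t={\rm diag}\big(t,W(t)W(1)^{-1}\big),\qquad v_t=\frac{1-(tL)^{-2}\sin^2(tL)}{1-L^{-2}\sin^2L}.
\end{equation}

Choose $\ell>0$ with $\ell\in\pi\mathbb Z$ and $s\ell\in\pi\mathbb Z$. By \eqref{se2}, at the point $y=x+\ell e$ we have $d_yZ_s=s\,{\rm Id}$ and $v_s(x,y)=1$, and the derivative of $v_s(x,\cdot)$ in the direction $e$ vanishes. Its derivatives in the $\omega$-directions vanish too, because $(\vartheta,\omega)\mapsto(\vartheta,2\omega_0-\omega)$ is a measure-preserving isometry fixing $x$ and $y$. The same holds for $v_{1-s}(y,\cdot)$ at $x$. By Taylor's formula, for $x,x'$ near the origin and $y=x'+\ell e$,
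$$Z_s(x,y)=s\ell e+(1-s)x+sx'+O(|x-x'|^2),$$
$$v_s(x,y)=1+O(|x-x'|^2),\qquad v_{1-s}(y,x)=1+O(|x-x'|^2),$$
where $|\cdot|$ is the Euclidean norm.

Let $0<p<+\infty$ and $\phi(x)=\varepsilon^2-|x|^2$. Define
$$f=\phi_+^{1/p},\qquad g=f(\cdot-\ell e),\qquad h=f(\cdot-s\ell e).$$
For $|x|,|x'|<\varepsilon$, the expansions above give
$$\phi\big(Z_s(x,y)-s\ell e\big)-\frac{(1-s)\phi(x)}{v_{1-s}(y,x)^p}-\frac{s\phi(x')}{v_s(x,y)^p}\geq\big(s(1-s)-C\varepsilon\big)|x-x'|^2,$$
with $C$ independent of small $\varepsilon$. The right hand side is nonnegative if $\varepsilon$ is small, so $(f,g,h)$ is a $p$-triple. The three integrals coincide, hence the deficit is zero. For $p\leq0$ we use the triple constructed for $p=1$, since $\M_s^p$ is nondecreasing in $p$. \hfill$\square$

\begin{remark}\rm
The assumption $p\neq0$ in Theorem \ref{thm-mass} is necessary. If $(f,g,h)$ is an extremal for $p=0$, then so is $(af,bg,a^{1-s}b^sh)$ for all $a,b>0$.
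\end{remark}

\section{Appendix: Proof of Lemma \ref{lem-S}}\label{sec-app}

Let $L_t(\lambda)\subset T_\lambda(T^*M)$ be the graph of $S(t,\lambda)$. It is the tangent space at $\lambda$ of the Lagrangian submanifold $\Phi_{-t}(T^*_{\gamma(t)}M)$.

(i) We have $L_{t-\sigma}(\Phi_\sigma\lambda)=d\Phi_\sigma(L_t(\lambda))$. Insert $\delta\xi=S(t-\sigma,\Phi_\sigma\lambda)J$ into the linearized system
$$J'=H_{\xi z}J+P\,\delta\xi,\qquad\delta\xi'=-H_{zz}J-H_{z\xi}\,\delta\xi.$$
At $\sigma=0$ this gives $(\vec H-\partial_t)S=-\mathcal R(S)$.

(ii) Since $H$ is quadratic on the fibers, $\Phi_t(r\lambda)=r\Phi_{rt}(\lambda)$. Hence $S(t,r\lambda)=rS(rt,\lambda)$. Differentiate at $r=1$.

(iii) The curve $r\mapsto\Phi_{-t}(r\Phi_t(\lambda))=r\Phi_{(1-r)t}(\lambda)$ lies in $\Phi_{-t}(T^*_{\gamma(t)}M)$. Its velocity at $r=1$ is $E-t\vec H=(-tH_\xi,\ \xi+tH_z)$. This vector belongs to the graph of $S$, which is the assertion.

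(iv) Let $(J_t,\delta\xi_t)$ be the solution with initial data $(v,S(t,\lambda)v)$, so that $J_t(t)=0$. Its derivative with respect to the parameter $t$ is again a solution. The latter has initial data $(0,\partial_tS\,v)$, and its base component at time $t$ is $-J_t'(t)=-P\,\delta\xi_t(t)$. Evaluating the symplectic product of these two solutions at the times $0$ and $t$, we obtain
$$\partial_tS(v,v)=\delta\xi_t(t)\cdot P\,\delta\xi_t(t)=|J_t'(t)|^2.$$
This completes the proof. \hfill$\square$

\begin{thebibliography}{99}

\bibitem{ABB} A. Agrachev, D. Barilari, U. Boscain, {\it A comprehensive introduction to sub-Riemannian geometry}, Cambridge University Press, Cambridge, 2020.

\bibitem{AZ} A. Agrachev, I. Zelenko, {\it Geometry of Jacobi curves. I}, J. Dynam. Control Systems 8 (2002), 93--140.

\bibitem{AR} L. Ambrosio, S. Rigot, {\it Optimal mass transportation in the Heisenberg group}, J. Funct. Anal. 208 (2004), 261--301.

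\bibitem{BK} Z. M. Balogh, A. Krist\'aly, {\it Equality in Borell-Brascamp-Lieb inequalities on curved spaces}, Adv. Math. 339 (2018), 453--494.

\bibitem{BKS} Z. M. Balogh, A. Krist\'aly, K. Sipos, {\it Geometric inequalities on Heisenberg groups}, Calc. Var. Partial Differential Equations 57 (2018), Paper No. 61.

\bibitem{BR} D. Barilari, L. Rizzi, {\it Sub-Riemannian interpolation inequalities}, Invent. Math. 215 (2019), 977--1038; numbering as in arXiv:1705.05380.

\bibitem{Borell} C. Borell, {\it Convex set functions in $d$-space}, Period. Math. Hungar. 6 (1975), 111--136.

\bibitem{BL} H. J. Brascamp, E. H. Lieb, {\it On extensions of the Brunn-Minkowski and Pr\'ekopa-Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation}, J. Funct. Anal. 22 (1976), 366--389.

\bibitem{CS} P. Cannarsa, C. Sinestrari, {\it Semiconcave functions, Hamilton-Jacobi equations, and optimal control}, Birkh\"auser, Boston, 2004.

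\bibitem{CMS} D. Cordero-Erausquin, R. J. McCann, M. Schmuckenschl\"ager, {\it A Riemannian interpolation inequality \`a la Borell, Brascamp and Lieb}, Invent. Math. 146 (2001), 219--257.

\bibitem{Dubuc} S. Dubuc, {\it Crit\`eres de convexit\'e et in\'egalit\'es int\'egrales}, Ann. Inst. Fourier (Grenoble) 27 (1977), 135--165.

\bibitem{Farooqui} O. Farooqui, {\it A new proof of equality cases of the Brunn-Minkowski inequality on manifolds}, preprint, arXiv:2610.22517.

\bibitem{FHT} A. Figalli, P. van Hintum, M. Tiba, {\it Sharp quantitative stability for the Pr\'ekopa-Leindler and Borell-Brascamp-Lieb inequalities}, preprint, 2025.

\bibitem{FR} A. Figalli, L. Rifford, {\it Mass transportation on sub-Riemannian manifolds}, Geom. Funct. Anal. 20 (2010), 124--159.

\bibitem{Juillet} N. Juillet, {\it Geometric inequalities and generalized Ricci bounds in the Heisenberg group}, Int. Math. Res. Not. IMRN (2009), no. 13, 2347--2373.

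\bibitem{McCann} R. J. McCann, {\it Existence and uniqueness of monotone measure-preserving maps}, Duke Math. J. 80 (1995), 309--323.

\bibitem{Rizzi} L. Rizzi, {\it Measure contraction properties of Carnot groups}, Calc. Var. Partial Differential Equations 55 (2016), Paper No. 60.

\bibitem{Steinhaus} H. Steinhaus, {\it Sur les distances des points dans les ensembles de mesure positive}, Fund. Math. 1 (1920), 93--104.

\bibitem{Villani} C. Villani, {\it Optimal transport. Old and new}, Springer, Berlin, 2009.

\end{thebibliography}
\end{document}
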